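# A short proof of the $R_\infty$ property for $S_\infty$, the Houghton groups and the pure symmetric automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Sankaran proved that the finitary symmetric group, the Houghton groups and the pure symmetric automorphism groups of free groups have property $R_\infty$. We give a short, self-contained proof based on elementary facts about permutations. The main new point is that if a finitely generated group maps onto $S_N$, with $N\ge5$ odd, then each of its automorphisms has at least $(N-1)/2$ twisted conjugacy classes. This removes $\Sigma$-theory from the proof. It also shows that every finitely generated large group has property $R_\infty$.

## 1. Introduction

Let $\phi$ be an automorphism of a group $G$. Write $x\sim_\phi y$ if $y=gx\phi(g)^{-1}$ for some $g\in G$, and let $R(\phi)$ be the number of equivalence classes. The group has *property $R_\infty$* if $R(\phi)=\infty$ for every $\phi\in\operatorname{Aut}(G)$.

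Let $\operatorname{FSym}(X)$ be the group of permutations of a set $X$ that move only finitely many points. We consider the following groups.

* The *finitary symmetric group* is $S_\infty=\operatorname{FSym}(\mathbb N)$.
* The *Houghton group* $H_n$ consists of the permutations $h$ of $M_n=\{1,\dots,n\}\times\mathbb N$ for which there is a vector $\tau(h)=(t_1,\dots,t_n)\in\mathbb Z^n$ with $h(j,s)=(j,s+t_j)$ for all $j$ and all large $s$.
* The *pure symmetric automorphism group* $G_n$ of the free group $F_n=\langle x_1,\dots,x_n\rangle$ is generated by the automorphisms $\alpha_{ij}$, $i\ne j$. Here $\alpha_{ij}$ sends $x_i$ to $x_jx_ix_j^{-1}$ and fixes the other basis elements.

We prove the main theorem of [GS] (Theorem 1.1 there) in full.

**Theorem A (Gonçalves–Sankaran).** *The following groups have property $R_\infty$:*

*(i) $S_\infty$;*

*(ii) $H_n$ for every $n\ge2$;*

*(iii) $G_n$ for every $n\ge2$.*

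### Previous proofs

Gonçalves and Kochloukova [GK] showed that $R(\phi)=\infty$ for all $\phi$ in a finite-index subgroup of $\operatorname{Aut}(H_n)$ or $\operatorname{Aut}(G_n)$.

Part (iii) has required the most machinery. The proof in [GS] starts from McCool's presentation of $G_n$ [M] and Orlandi-Korner's computation of its Bieri–Neumann–Strebel invariant [O]. From these it deduces that automorphisms act on the abelianization by signed permutation matrices. It then constructs eigenvectors case by case and passes to the two-step nilpotent quotient. The case $G_2\cong F_2$ is quoted separately (see [LL], [DG]). I know of no other proof of (iii) for all $n$.

Parts (i) and (ii) were also treated by Jo, Lee and Lee [JLL], and Cox [C] gave a simpler and more general proof. For (i), all three papers write $\phi$ as conjugation by a permutation $f$ and distinguish cases according to the cycle structure of $f$. Cox's argument has four cases. For (ii), the proofs use the structure of $\operatorname{Aut}(H_n)$, except for the second proof in [GS], which is a short reduction to (i).

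### What is new

We deduce (iii) from the following general statement, which I have not found in the literature.

**Theorem B.** *Let $G$ be a finitely generated group that maps onto $S_N$, where $N\ge5$ is odd. Then $R(\phi)\ge(N-1)/2$ for every $\phi\in\operatorname{Aut}(G)$.*

The kernel of $G\to S_N$ need not be $\phi$-invariant. So we need no information about $\operatorname{Aut}(G_n)$, and no presentation, $\Sigma$-invariant or nilpotent quotient. We use only that $G_n$ is finitely generated and maps onto $F_2$. The case $n=2$ is proved together with the others.

For (i), one construction that works for every $f$ replaces the case analysis. For (ii), we keep the reduction of [GS] and write it out directly.

### Conventions and prerequisites

Maps act on the left. The *support* of a permutation is the set of points it moves. We write $c_j$ for the cycle $(1\;2\;\cdots\;j)$, with $c_1=1$.

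The proofs of Theorems A and B cite no result on twisted conjugacy. We use these textbook facts about permutations.

* Two elements of $\operatorname{FSym}(X)$ are conjugate if and only if they have the same cycle type.
* For each $a\in X$, the transpositions $(a\;p)$, $p\neq a$, generate $\operatorname{FSym}(X)$.
* The cycles $c_2$ and $c_N$ generate $S_N$.
* For $N\ge5$, every nontrivial normal subgroup of $S_N$ contains $A_N$, and $[A_N,A_N]=A_N$.

## 2. Automorphisms of symmetric groups

One classical lemma serves for all three parts. It is due to Hölder for finite sets and goes back to Schreier and Ulam for infinite sets. We include a proof that treats both at once.

**Lemma.** *Let $X$ be infinite, or finite of odd cardinality at least $5$. Every automorphism $\theta$ of $\operatorname{FSym}(X)$ has the form $\theta(x)=fxf^{-1}$ for some permutation $f$ of $X$.*

*Proof.* The automorphism $\theta$ maps the class of transpositions onto a conjugacy class of involutions. This class consists of all products of $k$ disjoint transpositions, for some $k\ge1$. Since $|X|$ is odd or infinite, $|X|\ge 2k+1$, so we may regard $\mathbb Z/(2k+1)$ as a subset of $X$. Its two reflections $t\mapsto -t$ and $t\mapsto 1-t$, extended by the identity, lie in this class. Their product has order $2k+1$. A product of two transpositions has order at most $3$, so $k=1$.

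Fix $a\in X$. No two of the transpositions $\theta((a\;p))$, $p\ne a$, commute. Their supports therefore form a family of at least four pairwise intersecting two-element sets. Such a family has a common point $b$, since the only pairwise intersecting family of two-element sets without a common point is a triangle.

Define an injection $f\colon X\to X$ by $f(a)=b$ and $\theta((a\;p))=(b\;f(p))$. The transpositions $(b\;f(p))$ generate $\operatorname{FSym}(X)$, so $f$ is onto. Finally, $\theta$ agrees with conjugation by $f$ on the generators $(a\;p)$. ∎

## 3. The pure symmetric automorphism groups

*Proof of Theorem B.* Let $\pi\colon G\to S_N$ be onto, and put $\pi_i=\pi\circ\phi^i$ and $K_i=\ker\pi_i$. Since $G$ is finitely generated, there are only finitely many homomorphisms $G\to S_N$, and composition with $\phi$ permutes them. Hence there is a least $m\ge1$ with $K_m=K_0$.

The epimorphisms $\pi_m$ and $\pi$ have the same kernel, so they differ by an automorphism of $S_N$. By the Lemma, there is $f\in S_N$ with $\pi_m(g)=f\pi(g)f^{-1}$ for all $g\in G$. Define
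$$
I\colon G\to S_N,\qquad I(x)=\pi_0(x)\,\pi_1(x)\cdots\pi_{m-1}(x)\,f .
$$
Since $\pi_i\bigl(gx\phi(g)^{-1}\bigr)=\pi_i(g)\,\pi_i(x)\,\pi_{i+1}(g)^{-1}$, the product telescopes:
$$
I\bigl(gx\phi(g)^{-1}\bigr)=\pi(g)\,\pi_0(x)\cdots\pi_{m-1}(x)\,\pi_m(g)^{-1}f=\pi(g)\,I(x)\,\pi(g)^{-1}.
$$
Thus $R(\phi)$ is at least the number of cycle types among the values of $I$.

For $0<i<m$, the subgroups $K_i$ and $K_0$ are distinct and have the same finite index. So $\pi(K_i)$ is a nontrivial normal subgroup of $S_N$, and it contains $A_N$. If two normal subgroups $P,Q$ of $G$ both have image containing $A_N$, then so does their intersection, because
$$
\pi(P\cap Q)\supseteq\pi([P,Q])\supseteq[A_N,A_N]=A_N .
$$
Hence $L=K_1\cap\dots\cap K_{m-1}$ satisfies $\pi(L)\supseteq A_N$. (If $m=1$, take $L=G$.)

For $x\in L$ we have $I(x)=\pi(x)f$, so $I$ takes every value in the coset $A_Nf$. This coset contains either $c_1,c_3,\dots,c_N$ or $c_2,c_4,\dots,c_{N-1}$. It therefore contains at least $(N-1)/2$ cycle types. ∎

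*Proof of Theorem A(iii).* Every element of $G_n$ sends each $x_k$ to a conjugate of itself. So killing $x_3,\dots,x_n$ gives a homomorphism $G_n\to\operatorname{Aut}(F_2)$. It sends $\alpha_{12}$ and $\alpha_{21}$ to conjugation by $x_2$ and $x_1$ respectively, and every other $\alpha_{ij}$ to the identity. Its image is $\operatorname{Inn}(F_2)\cong F_2$.

Since $S_N$ is generated by two elements, the finitely generated group $G_n$ maps onto every $S_N$. Apply Theorem B and let $N\to\infty$ through odd values. ∎

## 4. The finitary symmetric group and the Houghton groups

*Proof of Theorem A(i).* Let $\phi\in\operatorname{Aut}(S_\infty)$. By the Lemma, $\phi$ is conjugation by a permutation $f$ of $\mathbb N$. Thus $y=gx\phi(g)^{-1}$ if and only if $yf=g(xf)g^{-1}$.

Given $k$, choose $x\in S_\infty$ with $x(f(p))=p$ for $p=1,\dots,k$. For $j\le k$, the permutations $c_j$ and $xf$ have disjoint supports. Hence the supports $Y_j$ of the permutations $c_jxf$ satisfy
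$$
Y_1\subsetneq Y_2\subsetneq\dots\subsetneq Y_k .
$$
Suppose that $c_ix\sim_\phi c_jx$ with $i<j\le k$. Then some $g\in S_\infty$ conjugates $c_ixf$ to $c_jxf$, so $g(Y_i)=Y_j\supsetneq Y_i$. Iterating gives $g^r(Y_i)\supsetneq Y_i$ for all $r\ge1$, which is impossible because $g$ has finite order. Therefore $R(\phi)\ge k$ for every $k$. ∎

*Proof of Theorem A(ii).* Let $\phi\in\operatorname{Aut}(H_n)$. The map $\tau$ is a homomorphism from $H_n$ onto a subgroup $Z$ of $\mathbb Z^n$. Its kernel $S=\operatorname{FSym}(M_n)\cong S_\infty$ is exactly the set of elements of finite order in $H_n$. So $\phi(S)=S$, and $\phi$ induces an automorphism $\bar\phi$ of $Z$. If $y=gx\phi(g)^{-1}$, then
$$
\tau(y)-\tau(x)=(1-\bar\phi)\,\tau(g). \tag{$*$}
$$

If $1-\bar\phi$ is not injective, its image has smaller rank than $Z$, and so has infinitely many cosets in $Z$. By $(*)$, elements lying over different cosets are not twisted conjugate. Hence $R(\phi)=\infty$.

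If $1-\bar\phi$ is injective and $x,y\in S$, then $(*)$ forces $g\in S$. Hence $R(\phi)\ge R(\phi|_S)$, which is infinite by (i). ∎

This completes the proof of Theorem A.

## 5. A further consequence

A group is *large* if some subgroup of finite index maps onto $F_2$.

**Corollary C.** *Every finitely generated large group has property $R_\infty$.*

*Proof.* Let $G$ be finitely generated, let $H\le G$ have finite index $d$ and map onto $F_2$, and let $\phi\in\operatorname{Aut}(G)$. The intersection $C$ of the finitely many subgroups of index $d$ is characteristic, of finite index, and finitely generated. Its image in $F_2$ has finite index, so it is free of rank at least $2$ by the Nielsen–Schreier theorem. Thus $C$ maps onto every $S_N$, and $R(\phi|_C)=\infty$ by Theorem B.

Under the action $g\cdot x=gx\phi(g)^{-1}$, each $G$-orbit in $G$ is a union of at most $[G:C]$ orbits of $C$. There are infinitely many $C$-orbits inside $C$, so there are infinitely many $G$-orbits. ∎

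For example, a non-abelian right-angled Artin group maps onto $F_2$: kill all but two non-commuting standard generators. So we recover Witdouck's theorem [W] that these groups have property $R_\infty$.

Finite generation cannot be dropped from Theorem B or Corollary C, since the free group of countably infinite rank does not have property $R_\infty$ [DG].

## 6. Sources of the ideas

In Section 2, recognizing transpositions by the orders of their products is a standard device.

In Section 3, the telescoping product $x\phi(x)\cdots\phi^{m-1}(x)$ is also standard. A version appears in [GS, §2.2], and it underlies the computation of $R(\phi)$ for automorphisms that permute direct factors; compare [S]. The commutator step is the usual argument for the independence of distinct non-abelian simple quotients, a fact that goes back to P. Hall [H]. Finite quotients have been used to study twisted conjugacy by Jabara [J] and Troitsky [T], among others, through bounds on fixed subgroups.

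In Section 4, the observation that strictly nested supports prevent conjugation by a permutation with finite orbits is taken from Cox [C, §3]. He uses it in one of his four cases. Normalizing $f$ on a finite set first makes it apply to every $f$. The deduction of (ii) from (i) is the second proof of (ii) in [GS], without the general addition formula.
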